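\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}
\title{A Freiman theorem for cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Breuillard-Green-Tao theorem from groups to arbitrary cancellative semigroups, assuming neither commutativity, nor the presence of units, nor embeddability in a group. If $|X+X|\le K|X|$, then a translate of $X$ is covered by boundedly many translates of a copy of a coset nilprogression. Moreover, once an arbitrarily small proportion of $X$ is removed, its addition table splits into boundedly many blocks, each of which comes from a finite-by-nilpotent group. A weaker conclusion holds for three different summands, and fails for two. As an application, a cancellative monoid with polynomial growth at a single large scale embeds in a virtually nilpotent group, which strengthens a theorem of R.I.~Grigorchuk. We also obtain a Cauchy-Davenport inequality for $X+X$ that needs no units.
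\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finite sets with small sumset in semigroups. We use \cite{CP} as a general reference for semigroups, and \cite{BGT} for approximate groups.

Semigroups $\mathbb A=(A,+)$ are written additively, though they need not be commutative. The auxiliary groups that serve as models for them are written multiplicatively. For $X,Y\subseteq A$ we set $X+Y:=\{x+y:x\in X,\ y\in Y\}$, we write $nX$ for the sum of $n$ copies of $X$, and we let $\langle X\rangle$ be the subsemigroup generated by $X$. We call $\mathbb A$ \textit{cancellative} if the maps $x\mapsto z+x$ and $x\mapsto x+z$ are injective for every $z\in A$. Subscripts on the symbols $O$, $\ll$ and $\gg$ list the parameters on which the implied constants may depend.

The oldest result in the subject is the Cauchy-Davenport theorem. Its extension to all groups reads as follows \cite{Ka}, where $\mathfrak p(\mathbb A)$ is the least order of a non-zero element, or $\infty$ if no such element has finite order.

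\begin{theorem}[Hamidoune-K\'arolyi theorem]\label{th:HK}
If $\mathbb A$ is a group and $X,Y\subseteq A$ are finite and non-empty, then $|X+Y|\ge\min(\mathfrak p(\mathbb A),|X|+|Y|-1)$.
\end{theorem}

Sumsets in cancellative semigroups were studied by J.H.B.~Kemperman \cite{Ke}, and more recently by S.~Tringali \cite{T1,T2,T3}, whose first paper contains the next bound.

\begin{theorem}[Tringali's theorem]\label{th:T}
Let $\mathbb A$ be cancellative, and let $X,Y\subseteq A$ be finite and non-empty, with $\langle Y\rangle$ commutative. If $y_0\in Y$ is a unit and $y-y_0$ has order at least $q$ for every other $y\in Y$, then $|X+Y|\ge\min(q,|X|+|Y|-1)$.
\end{theorem}

The motivation given in \cite{T1,T3} is A.I.~Mal'cev's example \cite{M} of a cancellative semigroup that embeds in no group. Because of it, there is no evident way of reducing the additive theory of these semigroups to that of groups. The classical sufficient condition for an embedding is the following \cite[Section 1.10]{CP}.

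\begin{theorem}[Ore's theorem]\label{th:Ore}
Let $\mathbb A$ be non-empty and cancellative, and suppose that $(v+A)\cap(w+A)\ne\emptyset$ for all $v,w\in A$. Then $\mathbb A$ has a group of fractions, that is, it embeds in a group whose elements all have the form $a-b$ with $a,b\in A$.
\end{theorem}

In groups, sets with $|2X|\le K|X|$ are understood for every fixed $K$. Let $G$ be a group generated by a finite normal subgroup $H$ and elements $u_1,\dots,u_r$, with $G/H$ nilpotent of class at most $s$. Given $N_1,\dots,N_r>0$, consider all products of elements of $H$ and of the $u_i^{\pm1}$ in which, for each $i$, the factors $u_i^{\pm1}$ occur at most $N_i$ times in total. These products form a \textit{coset nilprogression} of rank $r$ and step $s$. The next theorem \cite{BGT}, which builds on \cite{Hr,Ta}, generalizes G.A.~Freiman's theorem on sets of integers.

\begin{theorem}[Breuillard-Green-Tao theorem]\label{th:BGT}
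A finite non-empty subset $X$ of a group with $|2X|\le K|X|$ is covered by $O_K(1)$ left translates of a coset nilprogression of rank and step $O_K(1)$ and size $O_K(|X|)$.
\end{theorem}

This implies M.~Gromov's theorem on groups of polynomial growth, even when the growth is controlled at only one large scale (see also \cite{ST}). Gromov's theorem itself was carried over to semigroups in \cite{Gri}.

\begin{theorem}[Grigorchuk's theorem]\label{th:Gri}
A finitely generated cancellative semigroup has polynomial growth if and only if it has a virtually nilpotent group of fractions.
\end{theorem}

Here the hypothesis of Ore's theorem comes from a growth bound at arbitrarily large scales, so the argument says nothing about one finite set. We know of no counterpart of Theorem \ref{th:BGT} for cancellative semigroups. The closest inverse theorem is in \cite{T4}, and concerns the case $|2X|\le3|X|-3$ in linearly orderable semigroups.

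Two other lines of work are related to ours. A cancellative semigroup on a manifold gives rise to a local Lie group of quotients \cite{BH,HW}, and our results can be seen as a finite analogue of this fact. In the combinatorial setting, W.T.~Gowers and J.~Long \cite{GL} proved that a cancellative partial operation with a positive proportion of associative triples is approximated, on a dense part of its table, by the multiplication of a metric group. B.~Green \cite{Gre} then confirmed their conjecture that no dense part of such a table need come from a group exactly. We show that, with full associativity, exact group structure does appear.

\subsection*{Organization}
The results are stated in Section \ref{sec:statements}, and Section \ref{sec:prelim} gathers the tools. In Section \ref{sec:transform} we construct a local group by iterating a transform of Davenport type. The main theorem is proved in Section \ref{sec:main}, and its variant for three summands in Section \ref{sec:three}. Section \ref{sec:applications} contains two embedding theorems.

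\section{Statement of the main results}\label{sec:statements}

From now on, $\mathbb A=(A,+)$ is a cancellative semigroup. We must first say what it means for a piece of a group to have a copy in $\mathbb A$. A subset of a group, or of a local group (see Section \ref{sec:prelim}), is \textit{symmetric} if it contains $1$ and is closed under inversion.

\begin{definition}\label{def:affine}
Let $P$ be a symmetric set. An injection $\tau:P\to A$ is an \textit{affine embedding} if
\[
\tau(ug)+x=\tau(uh)+y\iff\tau(g)+x=\tau(h)+y
\]
for all $x,y\in A$, whenever $u,g,h,ug,uh\in P$.
\end{definition}

If $\mathbb A$ is a group, this says that $g\mapsto-\tau(1)+\tau(g)$ is injective and turns products into sums. In general, one should think of $g$ as the formal fraction $-\tau(1)+\tau(g)$.

\begin{definition}
A tuple $(X_1,\dots,X_k)$ of subsets of $A$ is \textit{modelled} in a subset $P$ of a group if there are injections $\alpha_i:X_i\to P$ such that, for all $x_i,y_i\in X_i$,
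\[
x_1+\dots+x_k=y_1+\dots+y_k\iff\alpha_1(x_1)\cdots\alpha_k(x_k)=\alpha_1(y_1)\cdots\alpha_k(y_k).
\]
\end{definition}

This is Freiman isomorphism for sums of different sets. Our main result is the following.

\begin{theorem}\label{th:main}
Let $X\subseteq A$ be finite and non-empty, with $|2X|\le K|X|$. Then there is a coset nilprogression $P$, of rank and step $O_K(1)$ and size $O_K(|X|)$, with the following properties.
\begin{enumerate}
\item There are an affine embedding $\tau:P\to A$ and a set $E\subseteq X$ with $|E|=O_K(1)$ such that $\tau(1)+X\subseteq\tau(P)+E$.
\item For every $k\ge2$ and $0<\varepsilon<1$ there are disjoint sets $X_1,\dots,X_m\subseteq X$, with $m=O_{K,k,\varepsilon}(1)$, which cover all but at most $\varepsilon|X|$ elements of $X$ and are such that each of the $m^k$ tuples $(X_{i_1},\dots,X_{i_k})$ is modelled in $P$.
\end{enumerate}
\end{theorem}

Thus, for sets of small doubling, the reduction to groups is possible after all, at the price of a bounded partition and a small exceptional set. The proof relies on the version of Theorem \ref{th:BGT} for local groups, and inherits its ineffective constants. The passage from semigroups to local groups, however, is elementary and has polynomial bounds.

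\begin{theorem}\label{th:poly}
Let $X$ be as in Theorem \ref{th:main}, and set $K':=(2K)^{10^4}$. Then there are a local group $L$ with $|L|\le K'|X|$, a $K'$-approximate group $V\subseteq L$, an affine embedding $\sigma:L\to A$, and a set $E\subseteq X$ with $|E|\le K'$, such that $\sigma(1)+X\subseteq\sigma(V)+E$.
\end{theorem}

For unrelated summands, three are enough to produce a group.

\begin{theorem}\label{th:three}
For all $K\ge1$ and $0<\varepsilon<1$ there is a constant $C$ with the following property. Let $X,Y,Z\subseteq A$ be finite and non-empty, with
\[
|X+Y+Z|\le K\min(|X|,|Y|,|Z|).
\]
Then there are sets $X'\subseteq X$ and $Y'\subseteq Y$ of size at least $|X|/C$, a coset nilprogression $P$ of rank and step at most $C$ and size at most $C|X|$, injections $\alpha:X'\to P$ and $\beta:Y'\to P$, and a set $R\subseteq X'\times Y'$ with $|R|\ge(1-\varepsilon)|X'||Y'|$, such that
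\[
x+y=x'+y'\iff\alpha(x)\beta(y)=\alpha(x')\beta(y')\qquad\text{for all }(x,y),(x',y')\in R.
\]
\end{theorem}

\begin{remark}
Two summands are not enough. Take any Latin square $\star:X\times Y\to W$ on three disjoint sets of size $n$, and consider the semigroup generated by $X\cup Y\cup W$ subject to $x+y=x\star y$. Its elements are the words in which no letter of $X$ is immediately followed by a letter of $Y$. Adding a letter on either side is injective on such words, so the semigroup is cancellative, and $|X+Y|=n$. A set $R$ as in Theorem \ref{th:three} would contain the corners of $\gg n^4$ rectangles, in each of which three entries determine the fourth. By the Cauchy-Schwarz inequality, there would be $\gg n^5$ pairs of rectangles with the same entries. But almost all Latin squares have only $O(n^4)$ such pairs \cite{KSSS}.

The partition in Theorem \ref{th:main}(ii) is also necessary. The addition table of the set $M$ of the eight generators of Mal'cev's semigroup is modelled in no group. If $H$ is a finite group, then $X:=M\times H$ satisfies $|2X|\le8|X|$, and any subset with more than $7|X|/8$ elements contains a set $M\times\{h\}$.
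\end{remark}

When $X$ contains a large ball, the whole semigroup embeds in a group.

\begin{theorem}\label{th:growth}
For every $K\ge1$ there is an integer $n_0$ with the following property. Let $\mathbb A$ be a cancellative monoid, generated by a set $Y$ with $0\in Y$. If some finite set $X\supseteq n_0Y$ satisfies $|2X|\le K|X|$, then $\mathbb A$ has a virtually nilpotent group of fractions. More precisely, this group has a subgroup of index $O_K(1)$ which, modulo a finite normal subgroup, is nilpotent of class $O_K(1)$ and generated by $O_K(1)$ elements.
\end{theorem}

In particular, one scale suffices in Theorem \ref{th:Gri}, uniformly in the number of generators.

\begin{corollary}\label{cor:growth}
For every $d>0$ there is an integer $n_1$ such that a cancellative monoid generated by a finite set $Y\ni0$ has a virtually nilpotent group of fractions as soon as $|nY|\le n^d|Y|$ for a single $n\ge n_1$.
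\end{corollary}

Our last result is much simpler, and brings us back to the Cauchy-Davenport theorem. In \cite[Section 5]{T3}, Tringali asks for a form of his inequalities that remains meaningful when there are no units. Orders of elements cannot serve this purpose: all elements of $\mathbb N^+\times\mathbb Z/p\mathbb Z$ have infinite order, and yet $|2X|=|X|$ for $X=\{1\}\times\mathbb Z/p\mathbb Z$. Instead, let $\mathfrak q(\mathbb A)$ be the least size of a finite non-empty $Z\subseteq A$ such that $a+Z=b+Z$ for some distinct $a,b\in A$, or $\infty$ if there is no such set. For groups, $\mathfrak q(\mathbb A)=\mathfrak p(\mathbb A)$. For two equal summands, this gives an answer which also dispenses with the commutativity in Theorem \ref{th:T}.

\begin{theorem}\label{th:CD}
Let $X\subseteq A$ be finite and non-empty. If $|2X|<2|X|$, then $\langle X\rangle$ has a group of fractions. In all cases, $|2X|\ge\min(\mathfrak q(\mathbb A),2|X|-1)$.
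\end{theorem}

The free semigroup on two letters shows that the first inequality must be strict.

We leave two questions open. Does $X$, in Theorem \ref{th:main}, have a subset $X'$ of size $\gg_K|X|$ for which $(X',X')$ is modelled in a group with $\alpha_1=\alpha_2$? And can the local group in Theorem \ref{th:poly} be replaced by a subset of a group, still with polynomial bounds?

\section{Preliminaries}\label{sec:prelim}

Adjoining an identity to a cancellative semigroup that lacks one preserves cancellativity, and all the affine embeddings built below take their values in $\langle X\rangle$. So in proving Theorems \ref{th:main}--\ref{th:three} we may assume that $\mathbb A$ has an identity $0$. We set $0X:=\{0\}$.

The first lemma is G.~Petridis's argument \cite{P}, which makes no use of inverses.

\begin{lemma}\label{lem:petridis}
Let $X\subseteq A$ be finite with $|2X|\le K|X|$, and let $0<\varepsilon<1$. There is a set $X_0\subseteq X$ with $|X\setminus X_0|\le\varepsilon|X|$ such that
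\[
|Z+jX_0+X|\le(K/\varepsilon)^j|Z+X|
\]
for every finite $Z\subseteq A$ and every $j\ge0$.
\end{lemma}

\begin{proof}
Set $\lambda:=K/\varepsilon$, and let $X_0$ minimize $|W+X|-\lambda|W|$ over $W\subseteq X$. Comparison with $W=X$ gives $|X\setminus X_0|\le\varepsilon|X|$. Now add an element $z$ to a finite set $Z$, and let $W:=\{x\in X_0:z+x\in Z+X_0\}$. Then $|Z+X_0|$ increases by exactly $|X_0\setminus W|$. Since $z+W+X\subseteq Z+X_0+X$, the quantity $|Z+X_0+X|$ increases by at most $|X_0+X|-|W+X|\le\lambda|X_0\setminus W|$. Hence $|Z+X_0+X|\le\lambda|Z+X_0|\le\lambda|Z+X|$ for all finite $Z$, and the claim follows by iteration.
\end{proof}

Given an affine embedding $\tau:P\to A$, we write
\[
g\cdot x=y\qquad\text{to mean}\qquad\tau(g)+x=\tau(1)+y.
\]
For given $g$ and $x$ there may be no such $y$, but otherwise this behaves like an action by left translations.

\begin{lemma}\label{lem:action}
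Let $g,h\in P$ and $x,y,z\in A$.
\begin{enumerate}
\item We have $1\cdot x=x$, and in the relation $g\cdot x=y$ any two of $g,x,y$ determine the third.
\item If $gh\in P$ and $h\cdot x=y$, then $g\cdot y=z$ if and only if $(gh)\cdot x=z$. In particular, $h\cdot x=y$ implies $h^{-1}\cdot y=x$.
\item We have $g\cdot x=y$ if and only if $g\cdot(x+z)=y+z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points (i) and (iii) follow from cancellativity and the injectivity of $\tau$. For (ii), Definition \ref{def:affine} turns $\tau(h)+x=\tau(1)+y$ into $\tau(gh)+x=\tau(g)+y$.
\end{proof}

Let $Q$ be a finite symmetric set with $Q^2\subseteq P$. We call $E\subseteq A$ \textit{$Q$-separated} if no distinct $x,y\in E$ satisfy $g\cdot x=y$ with $g\in Q^2$. Ruzsa's covering lemma takes the following form.

\begin{lemma}\label{lem:cover}
If $E$ is a $Q$-separated subset of a finite set $Z\subseteq A$, then $|E|\le|\tau(Q)+Z|/|Q|$. If $E$ is maximal, then every element of $Z$ has the form $g\cdot e$ with $g\in Q^2$ and $e\in E$.
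\end{lemma}

\begin{proof}
If $\tau(g)+x=\tau(h)+y$ with $g,h\in Q$, then $(h^{-1}g)\cdot x=y$. So the sets $\tau(Q)+e$ with $e\in E$ are disjoint, and each has $|Q|$ elements. The second assertion follows from maximality and Lemma \ref{lem:action}(ii).
\end{proof}

We turn to local groups, following \cite[Section 1 and Appendix B]{BGT}. A (discrete, cancellative) \textit{local group} is a set $L$ with an element $1$, an inversion, and a partially defined product, such that $1g=g1=g$ and $gg^{-1}=g^{-1}g=1$ for all $g$, both cancellation laws hold, and the identities $(gh)k=g(hk)$ and $(gh)^{-1}=h^{-1}g^{-1}$ hold whenever both sides are defined. A product $g_1\cdots g_m$ is \textit{well defined} if all its bracketings are defined and equal. A finite symmetric set $V\subseteq L$ is a \textit{$K$-approximate group} if all products of $200$ elements of $V$ are well defined, and $V^2\subseteq EV$ for some $E=E^{-1}\subseteq V^3$ with $|E|\le K$. All our local groups arise in the following way.

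\begin{lemma}\label{lem:local}
Let $D$ be a finite symmetric subset of a group, and let $\equiv$ be an equivalence relation on $D^{1200}$ such that
\begin{equation}\label{eq:cong}
v\equiv v'\iff uv\equiv uv'\iff vu\equiv v'u\qquad(u\in D^{400},\ v,v'\in D^{800}).
\end{equation}
Let $L$ be the set of classes meeting $D^{400}$, and let $U$ be the set of classes meeting $D$. For $u,v\in D^{400}$, define the product of their classes to be the class of $uv$, provided that this lies in $L$. Then $L$ is a local group, products of at most $400$ elements of $U$ are well defined, and $U^2$ is a $(2|L|/|U|)$-approximate group.
\end{lemma}

\begin{proof}
By \eqref{eq:cong}, the product does not depend on representatives and is cancellative. For $u,v,w\in D^{400}$, each bracketing of the product of their classes is, when defined, the class of $uvw$. If $uv\equiv w$, then we get in turn $u\equiv wv^{-1}$, $w^{-1}u\equiv v^{-1}$, and $w^{-1}\equiv v^{-1}u^{-1}$. So inversion passes to classes (take $v=1$) and reverses products. Hence $L$ is a local group, and the assertion about products of elements of $U$ is clear. Finally, take a maximal $E\subseteq U^4$ such that the sets $eU$ with $e\in E$ are disjoint. Then $|E|\le|L|/|U|$ and $U^4\subseteq(E\cup E^{-1})U^2$.
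\end{proof}

Suppose that a local group contains a finite group $H$ and elements $u_1,\dots,u_r$, and let $N_1,\dots,N_r>0$. We consider words in the formal letters $u_i^{\pm1}$ and $h\in H$. The \textit{norm} of a word is the least $t\ge0$ such that, for each $i$, the letters $u_i^{\pm1}$ occur at most $tN_i$ times in total. The next statement is \cite[Theorem 2.10]{BGT}, with the definition of a coset nilprogression in $C$-normal form written out.

\begin{theorem}[Breuillard-Green-Tao theorem, local form]\label{th:BGTlocal}
For every $K$ there is an integer $C\ge2$ with the following property. If $V$ is a $K$-approximate group in a local group, then there are a finite subgroup $H$, elements $u_1,\dots,u_r$ normalizing $H$, with $r\le C$, and $N_1,\dots,N_r>0$, such that:
\begin{enumerate}
\item Every word of norm at most $1$ has a well-defined value, which lies in $V^4$.
\item For $i<j$, each commutator $[u_i^{\pm1},u_j^{\pm1}]$ is the value of a word of norm at most $C/(N_iN_j)$ in $u_{j+1}^{\pm1},\dots,u_r^{\pm1}$ and the elements of $H$.
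\item The products $u_1^{n_1}\cdots u_r^{n_r}h$, with $|n_i|\le N_i/C$ and $h\in H$, are distinct.
\item $|H|\prod_i(2\lfloor N_i\rfloor+1)\ge|V|/C$.
\end{enumerate}
\end{theorem}

That such progressions can be placed in genuine groups, after shrinking, is also an idea from \cite{BGT}. We prove the form that we need, using the standard consistency test for polycyclic presentations \cite[Chapters 2 and 9]{S}.

\begin{proposition}\label{prop:global}
Let $V$ be a $K$-approximate group in a local group. There are a group $G$, normal subgroups $G=G_1\supseteq\dots\supseteq G_{r+1}=H$ with $H$ finite and $r=O_K(1)$, an increasing family $(P_t)_{t>0}$ of coset nilprogressions in $G$ of rank and step $r$ that contain $H$, and an injection $\iota:P_1\to V^4$, such that:
\begin{enumerate}
\item $[G,G_j]\subseteq G_{j+1}$ for $j\le r$;
\item $P_sP_t\subseteq P_{s+t}$ and $|P_t|\gg_{K,t}|V|$;
\item $\iota(gh)=\iota(g)\iota(h)$ whenever $g,h,gh\in P_1$.
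\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{th:BGTlocal}, and set $\rho:=2^{-C-1}C^{-2}$ and $M:=4/\rho$. Discard every $u_l$ with $N_l<M$. If $N_i,N_j\ge M>N_l$, then $CN_l/(N_iN_j)<1$, so no discarded letter occurs in the commutator words of the remaining generators. After renumbering, the first three conclusions of the theorem still hold, all the $N_i$ are at least $M$, and $|H|\prod_iN_i\gg_K|V|$.

Consider the following rewriting rules, where $d,e\in\{\pm1\}$, $h,h'\in H$ and $i<j$:
\begin{gather*}
u_i^eu_i^{-e}\to\emptyset,\qquad 1_H\to\emptyset,\qquad h\,h'\to(hh'),\\
h\,u_i^e\to u_i^e\,(u_i^{-e}hu_i^e),\qquad u_j^du_i^e\to u_i^eu_j^d\,w_{ijde}.
\end{gather*}
Expressions in parentheses are single letters of $H$, and $w_{ijde}$ is a word for $u_j^{-d}u_i^{-e}u_j^du_i^e$ as in Theorem \ref{th:BGTlocal}(ii). A rule applied between two words of norm at most $1$ preserves the value. The irreducible words are those of the form $u_1^{n_1}\cdots u_r^{n_r}h$, with $h$ omitted if it is trivial.

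\textit{Rewriting terminates.} We use induction on $r$, the case $r=0$ being clear. Write a word as $v_0a_1v_1\cdots a_mv_m$, where $a_1,\dots,a_m$ are its letters $u_1^{\pm1}$. A step either lowers $m$, or preserves $m$ and acts on the first $v_l$ that it changes by rewriting it or deleting its last letter. No word free of $u_1^{\pm1}$ admits an infinite sequence of the last two operations, for on restoring the deleted letters we would contradict the inductive hypothesis. So $(m,v_0,\dots,v_m)$ decreases in a well-founded lexicographic order.

\textit{A word of norm at most $\rho$ can be made irreducible through words of norm at most $1/C$.} For $i=1,\dots,r$ in turn, move the letters $u_i^{\pm1}$, one at a time, to the left of all letters of higher index and all letters of $H$. Let $t$ be the norm at the start of round $i$. A moving letter crosses each other letter at most once, and crossing $u_j^{\pm1}$ adds a word of norm at most $C/(N_iN_j)$. So each passage multiplies the norm of the subsequence of letters of higher index by at most $1+C^2/N_i$. There are at most $tN_i$ passages. Thus the norm stays at most $t\exp(C^2t)\le2t$, provided that $t\le1/(2C^2)$. Since $2^r\rho\le1/(2C^2)$, this holds in every round. The first three rules then finish the reduction.

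\textit{Rewriting is confluent.} By Newman's lemma, it is enough to consider two overlapping rules applied to a word of at most three letters. The two resulting words have the same value, and have norm at most $3/M+C/M^2\le\rho$. They therefore reduce to irreducible words of norm at most $1/C$ with the same value, and these coincide by Theorem \ref{th:BGTlocal}(iii).

Let $G$ be the monoid presented by the rules. It is a group, each of its elements is represented by exactly one irreducible word, and $H$ is a normal subgroup of $G$. By downward induction on $j$, the last rule shows that the subgroup $G_j$ generated by $u_j,\dots,u_r$ and $H$ is normal and satisfies (i). Let $P_t$ consist of the elements represented by words of norm at most $t\rho/2$. Norms are subadditive, and counting irreducible words gives $|P_t|\ge|H|\prod_i(t\rho N_i/2)$, whence (ii). Finally, by the above, two words of norm at most $\rho$ are equal in $G$ if and only if they have the same value in the local group. So evaluation defines an injection $\iota:P_1\to V^4$ satisfying (iii).
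\end{proof}

\section{Iterating a transform of Davenport type}\label{sec:trans-form}\label{sec:transform}

The Davenport transform of \cite[Section 4]{T1} selects the elements of a set that take part in a representation of a fixed sum, and pairs them with their complements in that sum. We choose a popular sum, pass to the set of complements, and repeat. The complements will play the part of the missing inverses, much as they do in a Garside monoid \cite{D}.

\begin{lemma}\label{lem:chain}
Let $X_1,\dots,X_\ell\subseteq A$ be finite and non-empty, with $|X_i+X_{i+1}|\le\kappa|X_{i+1}|$ for $i<\ell$. Then there are a set $\Omega$ with $|\Omega|\ge\kappa^{1-\ell}|X_1|$, injections $f_i:\Omega\to X_i$, and elements $c_i\in A$, such that
\begin{equation}\label{eq:chain}
f_i(\omega)+f_{i+1}(\omega)=c_i\qquad(\omega\in\Omega,\ 1\le i<\ell).
\end{equation}
\end{lemma}

\begin{proof}
Start with $\Omega=X_1$ and $f_1$ the identity. Given $f_1,\dots,f_i$, some $c_i$ is equal to $f_i(\omega)+x$ for at least $|\Omega|/\kappa$ pairs $(\omega,x)\in\Omega\times X_{i+1}$. By cancellativity, these pairs form the graph of an injection $f_{i+1}$. Replace $\Omega$ by its domain.
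\end{proof}

For the rest of this section and the next, $X$ is as in Theorem \ref{th:main} and $\kappa:=2K$. Let $X'$ be the set given by Lemma \ref{lem:petridis} for $\varepsilon=1/2$, and put $\Sigma:=2400X'$. Then
\begin{equation}\label{eq:sizes}
|X'|\ge|X|/2,\qquad|2X'|\le\kappa|X'|,\qquad|X+\Sigma+X|\le\kappa^{2401}|X|.
\end{equation}
By cancellativity, the last bound also applies to $|\Sigma|$ and $|\Sigma+X|$.

\begin{proposition}\label{prop:transform}
There are a local group $L$ and a set $U\subseteq L$ as in Lemma \ref{lem:local}, and an affine embedding $\sigma:L\to A$, such that:
\begin{enumerate}
\item $\sigma(L)\subseteq\Sigma$ and $|U|\ge\kappa^{-4800}|X|$;
\item for every $g\in L$ there are $z,z'\in\Sigma$ with $g\cdot z=z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:chain} to $4800$ copies of $X'$, so that $|\Omega|\ge\kappa^{-4800}|X|$. In the free group on the set $\Omega$, let $D:=\Omega\Omega^{-1}$. For $j\ge0$ and $m\ge1$ with $j+m\le2400$, define $\sigma_{j,m}:D^m\to A$ by
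\[
\sigma_{j,m}(\omega_1\omega_2^{-1}\cdots\omega_{2m-1}\omega_{2m}^{-1}):=f_{2j+1}(\omega_1)+f_{2j+2}(\omega_2)+\dots+f_{2j+2m}(\omega_{2m}).
\]
We check that this is well defined. By \eqref{eq:chain}, the sum is unchanged if two adjacent equal terms $\omega,\omega$ of the sequence $(\omega_1,\dots,\omega_{2m})$ are replaced by $\omega',\omega'$. Two such moves turn $\omega,\omega,\omega'$ into $\omega',\omega,\omega$. So every cancelling pair can be pushed to the right end and replaced by $\omega_0,\omega_0$, for a fixed $\omega_0\in\Omega$. The sum therefore depends only on the reduced word.

Set $\sigma:=\sigma_{0,1200}$, which takes its values in $\Sigma$. For $u\in D^{400}$ and $v\in D^{800}$ we have
\begin{equation}\label{eq:split}
\sigma(uv)=\sigma_{0,400}(u)+\sigma_{400,800}(v),\qquad\sigma(vu)=\sigma_{0,800}(v)+\sigma_{800,400}(u).
\end{equation}
Write $v\equiv v'$ if $\sigma(v)=\sigma(v')$. By \eqref{eq:split} and cancellativity, neither of the relations $uv\equiv uv'$ and $vu\equiv v'u$ depends on $u$. Since $u=1$ is allowed, \eqref{eq:cong} holds. Let $L$ and $U$ be given by Lemma \ref{lem:local}. Then $\sigma$ induces an injection $L\to\Sigma$. It is an affine embedding because, again by \eqref{eq:split}, the relation $\sigma(uv)+x=\sigma(uv')+y$ does not depend on $u$.

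Since $f_1$ is injective, the elements $\sigma(\omega\omega_0^{-1})$ with $\omega\in\Omega$ are distinct. This gives (i). For $w\in D^{400}$, computing $\sigma_{0,2400}(w)$ in two ways yields
\[
\sigma(w)+\sigma_{1200,1200}(1)=\sigma(1)+\sigma_{1200,1200}(w),
\]
which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Take $L,U,\sigma$ from Proposition \ref{prop:transform}, and let $V:=U^2$. By \eqref{eq:sizes}, we have $|L|\le\kappa^{2401}|X|\le\kappa^{7201}|U|$, so $V$ is a $2\kappa^{7201}$-approximate group. By Lemma \ref{lem:cover}, a maximal $U$-separated set $E\subseteq X$ has at most $|\Sigma+X|/|U|\le\kappa^{7201}$ elements, and $\sigma(1)+X\subseteq\sigma(V)+E$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Apply Proposition \ref{prop:global} to the approximate group $V$ just constructed, and set $P:=P_1$ and $\tau:=\sigma\circ\iota$. Then $\tau:P\to A$ is an affine embedding, and
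\begin{equation}\label{eq:model}
\tau(P)\subseteq\Sigma,\qquad|P|\ll_K|X|,\qquad|P_t|\gg_{K,t}|X|.
\end{equation}
From now on, the notation $g\cdot x$ refers to $\tau$.

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Let $E$ be a maximal $P_{1/2}$-separated subset of $X$, and apply Lemma \ref{lem:cover} together with \eqref{eq:sizes} and \eqref{eq:model}.

(ii) Let $X_0$ be the set given by Lemma \ref{lem:petridis} for our $\varepsilon$. If $0\le j<k$ and $s\in jX_0$, then
\[
|\tau(P)+s+X_0|\le|\Sigma+jX_0+X|\le(K/\varepsilon)^k|\Sigma+X|\ll_{K,k,\varepsilon}|X|.
\]
For each such $s$, apply Lemma \ref{lem:cover} to $s+X_0$ with $Q=P_{1/(2k)}$. We obtain maps $e_s:X_0\to X_0$ and $\gamma_s:X_0\to P_{1/k}$ such that $e_s$ takes $O_{K,k,\varepsilon}(1)$ values and
\begin{equation}\label{eq:coordinates}
\gamma_s(x)\cdot(s+e_s(x))=s+x\qquad(x\in X_0).
\end{equation}
Define $S_0:=\{0\}$ and $S_{j+1}:=\{s+e_s(x):s\in S_j,\ x\in X_0\}$ for $j<k$. Then $S_j\subseteq jX_0$ and $|S_j|=O_{K,k,\varepsilon}(1)$. Partition $X_0$ into non-empty classes $X_1,\dots,X_m$ according to the values of all the maps $e_s$ with $s\in S_0\cup\dots\cup S_{k-1}$. Clearly $m=O_{K,k,\varepsilon}(1)$.

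Fix a tuple $(X_{i_1},\dots,X_{i_k})$. Set $s_0:=0$, and define recursively $s_j:=s_{j-1}+e_{s_{j-1}}(x)$ for $x\in X_{i_j}$. This element lies in $S_j$ and does not depend on $x$. Let $\alpha_j$ be the restriction of $\gamma_{s_{j-1}}$ to $X_{i_j}$. By \eqref{eq:coordinates},
\[
\alpha_j(x)\cdot s_j=s_{j-1}+x\qquad(x\in X_{i_j}),
\]
so $\alpha_j$ is injective. We claim that, for $1\le j\le k$ and $x_l\in X_{i_l}$,
\begin{equation}\label{eq:product}
\bigl(\alpha_1(x_1)\cdots\alpha_j(x_j)\bigr)\cdot s_j=x_1+\dots+x_j.
\end{equation}
The product on the left lies in $P_{j/k}\subseteq P$, and the case $j=1$ is known. If $g\cdot s_{j-1}=x_1+\dots+x_{j-1}$, where $g$ is the product of the first $j-1$ factors, then $g\cdot(s_{j-1}+x_j)=x_1+\dots+x_j$ by Lemma \ref{lem:action}(iii). Now Lemma \ref{lem:action}(ii), with $h=\alpha_j(x_j)$, gives \eqref{eq:product}.

Taking $j=k$ and using Lemma \ref{lem:action}(i), we see that $\alpha_1(x_1)\cdots\alpha_k(x_k)$ and $x_1+\dots+x_k$ determine each other. So the tuple is modelled in $P$.
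\end{proof}

\section{Sums of three sets}\label{sec:three}

With three summands, the transform can be applied only twice, which is too little for the construction of Section \ref{sec:transform}. We make up for this with almost invariant sets, found by an iteration of T.~Sanders \cite{Sa}. The elements of the local group will be maps defined at most points, as in A.~Weil's treatment of group chunks.

\begin{proof}[Proof of Theorem \ref{th:three}]
\textit{Step 1: Partial translations.} Apply Lemma \ref{lem:chain} to $X,Y,Z$ with $\kappa=K$, and set $n:=|\Omega|$, so that $|X|/K^2\le n\le|X|$. For $a,b\in\Omega$ write
\[
a/b:=f_1(a)+f_2(b),\qquad a\backslash b:=f_2(a)+f_3(b).
\]
The set $T$ of all the elements $a/b$ has size at most $Mn$, where $M:=K^3$. By \eqref{eq:chain},
\[
a'/b'+f_3(b')=f_1(a')+c_2=c_1+f_3(a')=f_1(a)+a\backslash a',
\]
while $a/b+f_3(b')=f_1(a)+b\backslash b'$. Therefore $a/b=a'/b'$ if and only if $a\backslash a'=b\backslash b'$. It follows that $a/b$ determines $b/a$, and that
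\begin{equation}\label{eq:twothree}
\text{any two of }\ a/b=a'/b',\ \ b/c=b'/c',\ \ a/c=a'/c'\ \text{ imply the third.}
\end{equation}
Hence, for $t\in T$, the rule $a/b\mapsto a/c$ whenever $b/c=t$ defines a partial injection $\phi_t$ of $T$. Moreover, $\phi_t$ and $\phi_{t'}$ agree nowhere if $t\ne t'$.

For $b\in\Omega$, the set $T_b:=\{a/b:a\in\Omega\}$ has $n$ elements. Call a pair $(a/b,a'/b)$ an \textit{edge}, with \textit{label} $a/a'$. By \eqref{eq:twothree}, the label is well defined, and the first endpoint and the label determine the second endpoint. If $b/c=t$, then $\phi_t$ maps $T_b\times T_b$ onto $T_c\times T_c$ and preserves labels.

\textit{Step 2: An almost invariant set.} For $B\subseteq\Omega$ put
\[
T(B):=\bigcup_{b\in B}T_b,\qquad\mathcal E(B):=\bigcup_{b\in B}T_b\times T_b,
\]
and call $B'\subseteq B$ \textit{large} if $|B'|\ge\varepsilon|B|^2/(10Mn)$. Let $\theta:=10^{-3}$ and $\eta:=\theta/1200$. Starting from $B=\Omega$, replace $B$ by a large subset as long as this lowers $|\mathcal E(B)|$ by more than $\eta n^2$. There are at most $M^2/\eta$ steps. At the end, $|B|\gg_{K,\varepsilon}n$, and every large $B'\subseteq B$ satisfies
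\begin{equation}\label{eq:sanders}
|\mathcal E(B)\setminus\mathcal E(B')|\le\eta n^2,\qquad|T(B)\setminus T(B')|\le\eta n.
\end{equation}
The second inequality follows from the first, since every element of $T(B)$ is the first endpoint of at least $n$ edges of $\mathcal E(B)$. From now on, \textit{points} are elements of $T(B)$, \textit{edges} are elements of $\mathcal E(B)$, and each $\phi_t$ is restricted to a partial injection of $T(B)$. There are at least $n$ points.

Let $W$ be the set of those $t$ with at least $\varepsilon|B|^2/(10Mn)$ representations $t=b/c$, where $b,c\in B$. Then
\begin{equation}\label{eq:popular}
b/c\in W\ \text{ for all but at most }\varepsilon|B|^2/10\text{ pairs }(b,c)\in B\times B.
\end{equation}
In particular, $|W|\ge|B|/2$. For $t\in W$, the elements $b$ in these representations form a large set, and so do the elements $c$.

In the free group on the set $W$, let $D:=W\cup W^{-1}\cup\{1\}$. For $w\in D^{1200}$, let $\phi_w$ be the composite of the maps $\phi_t^{\pm1}$ along the reduced word of $w$, applied from left to right. It extends the composite along any other word for $w$. Call an edge \textit{bad for $w$} unless $\phi_w$ sends it to an edge with the same label. By \eqref{eq:sanders} and injectivity, at most $\theta n^2$ edges are bad for $w$, and any composite of at most $1200$ maps $\phi_t^{\pm1}$ with $t\in W$ is undefined at no more than $\theta n$ points.

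\textit{Step 3: A local group.} Let $w,w'\in D^{1200}$. Denote by $I$ the set of points at which $\phi_w$ and $\phi_{w'}$ are defined and equal, and by $J$ the set of the other points. We claim that
\begin{equation}\label{eq:zeroone}
|I|\le5\theta n\qquad\text{or}\qquad|J|\le5\theta n.
\end{equation}
An edge that starts in $I$ and is bad for neither $w$ nor $w'$ ends in $I$. So at most $2\theta n^2$ edges go from $I$ to $J$. Let $B_I$ consist of the $b\in B$ with $|T_b\cap I|\ge n/2$, and let $B_J:=B\setminus B_I$. Each point of $J\cap T(B_I)$ is the end of at least $n/2$ edges from $I$ to $J$, and each point of $I\cap T(B_J)$ is the start of at least $n/2$ of them. So both sets have at most $4\theta n$ points. One of $B_I$ and $B_J$ is large, and \eqref{eq:zeroone} follows from \eqref{eq:sanders}.

Write $w\equiv w'$ if $|J|\le5\theta n$. By \eqref{eq:zeroone}, this holds as soon as $|I|\ge n/2$. Hence $\equiv$ is an equivalence relation. It also satisfies \eqref{eq:cong}. Indeed, by the last sentence of Step 2 and the injectivity of $\phi_u$, the number of points of agreement changes by at most $2\theta n$ when the pair $(v,v')$ is replaced by $(uv,uv')$ or by $(vu,v'u)$. Let $L$ and $U$ be given by Lemma \ref{lem:local}. Distinct elements of $W$ are inequivalent, so $|U|\ge|B|/2$.

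To bound $|L|$, call a point \textit{good for $w$} if fewer than $n/4$ of the edges starting from it are bad for $w$. At most $4\theta n$ points are not good, and good points lie in the domain of $\phi_w$. If $\phi_w$ and $\phi_{w'}$ agree at a point that is good for both, then they agree at $n/2$ points or more, and $w\equiv w'$. So the sets $\{(s,\phi_w(s)):s\text{ good for }w\}$ are disjoint for inequivalent $w$, and each has at least $n/2$ elements. Thus $|L|\le2|T|^2/n\le2M^2n$, and $U^2$ is an $O_{K,\varepsilon}(1)$-approximate group.

\textit{Step 4: The model.} Apply Proposition \ref{prop:global} to $U^2$, and let $P:=P_1$, so that $|P|\le|L|$. Choose a maximal family $z_1,\dots,z_m\in U$ such that the sets $z_i\,\iota(P_{1/4})$ are disjoint. Then $m=O_{K,\varepsilon}(1)$ and $U\subseteq\bigcup_iz_i\,\iota(P_{1/2})$.

By \eqref{eq:popular}, there is $b_0\in B$ such that $B_0:=\{b\in B:b/b_0\in W\}$ has at least $9|B|/10$ elements. Partition $B_0$ into sets $B_1,\dots,B_m$ such that, for $b\in B_i$, the class of $b/b_0$ is $z_i\,\iota(g_b)$ with $g_b\in P_{1/2}$. The map $b\mapsto g_b$ is injective on each part. The parts with at least $|B|/(10m)$ elements cover at least $4|B|/5$ elements. So, by \eqref{eq:popular}, there are two such parts $B_i$ and $B_j$, possibly equal, with $b/c\in W$ for at least $(1-\varepsilon)|B_i||B_j|$ pairs $(b,c)\in B_i\times B_j$.

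For such a pair, the maps attached to the words $b/c$ and $(b/b_0)(c/b_0)^{-1}$ agree on $T_b$. Hence the class of $b/c$ is $z_i\,\iota(g_bg_c^{-1})\,z_j^{-1}$, so that $b/c$ and $g_bg_c^{-1}$ determine each other. It remains to set $X':=f_1(B_i)$, $Y':=f_2(B_j)$, $\alpha(f_1(b)):=g_b$ and $\beta(f_2(c)):=g_c^{-1}$, and to let $R$ consist of the pairs $(x,y)\in X'\times Y'$ with $x+y\in W$.
\end{proof}

\section{Two embedding theorems}\label{sec:applications}

We begin with the theorem on growth. The hypothesis concerns only sums of bounded length, whereas Ore's condition concerns all of them. Nilpotency is what allows us to carry a fraction across a sum of arbitrary length.

\begin{proof}[Proof of Theorem \ref{th:growth}]
We keep the objects $X'$, $\Sigma$, $G_j$, $H$, $r$, $P_t$ and $\tau$ attached to $X$ in Sections \ref{sec:transform} and \ref{sec:main}, and we use Lemma \ref{lem:action} without comment. Set $t:=4^{-r-1}$. By Lemma \ref{lem:cover}, \eqref{eq:sizes} and \eqref{eq:model}, there is an integer $m=O_K(1)$ that bounds the size of every $P_{t/2}$-separated subset of $X$. We assume $n_0\ge m\lceil5\kappa^{2401}\rceil$.

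Choose sets $\{0\}=F_0\subseteq F_1\subseteq\dots\subseteq F_m$, where $F_i$ is a maximal $P_{t/2}$-separated subset of $iY$. Two consecutive ones are equal, say to $F$. Then $0\in F\subseteq mY$, and
\begin{equation}\label{eq:schreier}
\text{every element of }F+Y\text{ has the form }p\cdot f'\text{ with }p\in P_t\text{ and }f'\in F.
\end{equation}

\textit{Claim 1. For all $g\in P$ and $f\in F$ there are $v,v'\in A$ with $g\cdot(f+v)=f+v'$.}

The sets $T_i:=imY+\Sigma+X'$ increase with $i$, and they lie in $X+\Sigma+X$ as long as $im\le n_0$. So, by \eqref{eq:sizes}, we have $|T_{i+1}|-|T_i|<|X|/4\le|X'|/2$ for some $i$. Since $f+T_i$ is a subset of $T_{i+1}$ of size $|T_i|$, fewer than $|X'|/2$ elements of $\Sigma+X'$ lie outside $f+A$. By Proposition \ref{prop:transform}(ii), there are $z,z'\in\Sigma$ with $g\cdot z=z'$. For some $x\in X'$, both $z+x$ and $z'+x$ therefore lie in $f+A$, and $g\cdot(z+x)=z'+x$. This proves the claim.

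For $1\le j\le r+1$ let $Q_j:=G_j\cap P_{4^{j-1}t}$, so that $Q_1=P_t$ and $Q_{r+1}=H$. Let $Q_{r+2}:=\{1\}$. If $j\le r+1$, $g\in Q_j$ and $p\in P_t$, then
\begin{equation}\label{eq:nil}
p^{-1}gp=eg'\qquad\text{for some }e\in Q_{j+1}\text{ and }g'\in Q_j.
\end{equation}
Indeed, take $g'=g$ and $e=p^{-1}gpg^{-1}$ if $j\le r$, and take $e=1$ if $j=r+1$. Note that $gp$ and $p^{-1}gp$ lie in $P$.

\textit{Claim 2. For all $j$, $g\in Q_j$, $f\in F$ and $w\in A$ there are $v,v'\in A$ with}
\[
g\cdot(f+w+v)=f+v'.
\]

We use downward induction on $j$, the case $j=r+2$ being trivial. For fixed $j$, we use induction on the length of $w$ as a sum of elements of $Y$, simultaneously for all $g$ and $f$. The case $w=0$ is Claim 1. Let $w=y+w'$, with $y\in Y$ and $w'$ shorter. Write $f+y=p\cdot f'$ by \eqref{eq:schreier}, and $p^{-1}gp=eg'$ by \eqref{eq:nil}. The induction on length gives $v_1,v_2$, and then the induction on $j$ gives $v_3,v_4$, such that
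\[
g'\cdot(f'+w'+v_1)=f'+v_2,\qquad e\cdot(f'+v_2+v_3)=f'+v_4.
\]
With $v:=v_1+v_3$, it follows that $(p^{-1}gp)\cdot(f'+w'+v)=f'+v_4$. Since $p\cdot(f'+v_4)=f+y+v_4$, we get $(gp)\cdot(f'+w'+v)=f+y+v_4$. But $p\cdot(f'+w'+v)=f+w+v$. Hence $g\cdot(f+w+v)=f+y+v_4$, and the claim is proved.

Now let $y\in Y$ and $w\in A$. The $m+1$ elements $0,y,\dots,my$ of $X$ cannot be both distinct and $P_{t/2}$-separated. So $p\cdot(ay)=by$ for some $0\le a<b\le m$ and $p\in P_t$, whence $p\cdot0=(b-a)y$. Claim 2, with $g=p^{-1}$ and $f=0$, gives $v,v'$ with $p^{-1}\cdot(w+v)=v'$. Therefore
\[
w+v=p\cdot v'=(b-a)y+v'\in y+A.
\]
It follows that $w+A$ meets $z+A$ for all $w,z\in A$, by induction on the length of $z$. Indeed, if $z=y+z'$ and $w+v=y+w'$, it is enough to know that $w'+A$ meets $z'+A$. By Theorem \ref{th:Ore}, $\mathbb A$ has a group of fractions $\Gamma$.

By Theorem \ref{th:BGT}, $X$ meets at most $C=O_K(1)$ left cosets of a subgroup $\Gamma_0$ which, modulo a finite normal subgroup, is nilpotent of class $O_K(1)$ and generated by $O_K(1)$ elements. We may assume $n_0\ge C$. Then $iY+\Gamma_0=(i+1)Y+\Gamma_0$ for some $i<C$. The finitely many cosets in this set are permuted by every element of $Y$, hence by $\Gamma$, so $\Gamma_0$ has index at most $C$. Finally, the centralizer in $\Gamma_0$ of its finite normal subgroup is nilpotent and of finite index.
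\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
If $n$ is large, there are at least $\frac13\log_2n$ powers of two $m$ in the interval $[\sqrt n,n/2]$. The product of the corresponding ratios $|2mY|/|mY|$ is at most $|nY|/|Y|\le n^d$, so one of them is at most $8^d$. Apply Theorem \ref{th:growth} with $K=8^d$ and $X=mY$.
\end{proof}

Below doubling two, no structure theory is needed. The usual grid argument for common multiples \cite{D} suffices.

\begin{proof}[Proof of Theorem \ref{th:CD}]
We may assume $|2X|<2|X|$. We claim that for all $v\in iX$ and $w\in jX$, with $i,j\ge1$, there are $v'\in iX$ and $w'\in jX$ such that $v+w'=w+v'$. For $i=j=1$, this holds because $v+X$ and $w+X$ each fill more than half of $2X$. Otherwise, suppose by symmetry that $v=v_1+v_2$, with $v_1\in X$ and $v_2\in(i-1)X$. By induction on $i+j$, we have
\[
v_1+w_1=w+v_1',\qquad v_2+w'=w_1+v_2'
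\]
for some $w_1,w'\in jX$, $v_1'\in X$ and $v_2'\in(i-1)X$. Then $v+w'=w+v_1'+v_2'$, as claimed.

By Theorem \ref{th:Ore}, $\langle X\rangle$ has a group of fractions $\Gamma$. By Theorem \ref{th:HK}, it remains to show that $\mathfrak q(\mathbb A)\le\mathfrak p(\Gamma)$. Let $h\in\Gamma$ be a non-zero element generating a finite subgroup $H$. The mirror image of the claim shows that $h=-a+b$ for some distinct $a,b\in\langle X\rangle$. Clearing denominators one at a time, we find $z\in\langle X\rangle$ such that $Z:=H+z\subseteq\langle X\rangle$. Then $a+Z=b+Z$, so $\mathfrak q(\mathbb A)\le|H|$.
\end{proof}

\end{document}
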